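\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Rad}{\mathfrak{R}}
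\newcommand{\Gsp}{G_{\mathrm{sp}}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gram}{G_{\mathrm{ram}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Local points on modular curves at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime. We determine the open subgroups $H$ of $\GL_2(\Zhat)$ for which the modular curve $X_H$ has a point over $\Qp$, allowing the level to be divisible by any power of $p$. Such a point exists exactly when $X_H$ has a $\Qp$-rational cusp or $\pm H$ contains a conjugate of a group from an explicit list. The list is finite for $p\equiv 1\bmod 4$. For $p\equiv 3\bmod 4$ it includes an infinite family, which arises near the points with complex multiplication by $\sqrt{-p}$ and which we compute using $p$-adic periods.

We deduce that, for $H$ of level $p^n$ with $n\geq 2$, a curve with a $\Qp$-point always has a $\Qp$-rational cusp or CM point. If $H$ also contains the scalars, the existence of a $\Qp$-point depends only on $H$ modulo $p^2$.
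\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To an open subgroup $H\subseteq\GL_2(\Zhat)$ one attaches a modular curve $X_H/\Q$, which classifies the elliptic curves whose Galois image lies in a conjugate of $\pm H$. We always assume, as we may, that $-1\in H$. Mazur's Program B \cite{MazB} asks for the rational points of all these curves, and the first thing to decide about each of them is whether it has points over the completions of $\Q$.

Over $\mathbb{R}$ the answer can be read off from $H$. The same is true over $\Qp$ when $p$ does not divide the level: the curve has good reduction, and its $\F_p$-points are found by testing which Frobenius matrices are conjugate into $H$ \cite{DT,RSZB}. When $p$ divides the level, to our knowledge an answer has been available only for special families of groups, and otherwise for one curve at a time, by computation. In this paper we solve the problem for every $H$ and every $p\geq5$. We do not treat the primes $2$ and $3$.

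Fix $p\geq5$ and write $\Zhat=\Z_p\times\Z'$. Let $\Z_{p^2}$ be the unramified quadratic extension of $\Z_p$, let $\gamma\in\Z_{p^2}$ be a root of unity of order $p^2-1$, and put
\[
g=\gamma^{p+1},\qquad \Pi=\begin{pmatrix}0&1\\-p&0\end{pmatrix}.
\]
A \emph{type} is a pair $(\Eb,d)$, where $\Eb/\F_p$ is an elliptic curve in short Weierstrass form and $d\in\{1,3,4,6\}$ divides the order of its geometric automorphism group. If $d\geq3$, then $\Eb$ is ordinary when $d\mid p-1$ and supersingular when $d\mid p+1$. Put $\zeta=\gamma^{(p^2-1)/d}$. We write $\mathsf F$ for the Frobenius of $\Eb$ and $\mathsf Z$ for the automorphism $(x,y)\mapsto(\zeta^2x,\zeta^3y)$, and view both in $\GL_2(\Z')$ through their action on the prime-to-$p$ Tate module.

\begin{definition}\label{def:groups}
The \emph{test groups} are the closed subgroups of $\GL_2(\Z_p)\times\GL_2(\Z')$ generated by
\[
-1,\qquad Q\times\{1\},\qquad (t,\mathsf Z),\qquad (f,\mathsf F),
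\]
where $(\Eb,d)$ is a type and $Q,t,f$ are given by a row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
group & conditions & $Q$ & $t$ & $f$\\ \hline
$\Gsp(\Eb,d)$ & $\Eb$ ordinary, $k=\frac{p-1}{d}$ & $\diag(1+p\Z_p,1)$ & $\diag(g^{1-k},g^k)$ & $\diag(\alpha^{-1},\alpha)$\\
$\Gin(\Eb,d)$ & $\Eb$ supersingular & $1+p\Z_{p^2}$ & $\gamma\zeta^{-1}$ & $f_0$\\
$\Gram(\Eb,d,z)$ & $3\leq d\mid p+1$, $k=\frac{p+1}{d}$ & $1+\Pi\,\Z_p[\Pi]$ & $\diag(g^{1-k},g^k)$ & $\diag(z^{-1},z)$
\end{tabular}
\end{center}
In the first row $\alpha\in\Z_p^\times$ is the unit root of Frobenius. In the second we identify $\Z_p^2$ with $\Z_{p^2}$, and $f_0$ is a conjugate-linear automorphism of determinant $1$; by Hilbert's Theorem 90, all choices of $f_0$ are conjugate under $\Z_{p^2}^\times$. In the third, $z$ is any element of $\Z_p^\times$.
\end{definition}

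\begin{theorem}[= Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $p\geq5$ and let $H\subseteq\GL_2(\Zhat)$ be an open subgroup containing $-1$. Then $X_H(\Qp)\neq\emptyset$ if and only if some conjugate of $H$ contains either
\begin{enumerate}
\item a matrix $\smat{x}{*}{0}{1}$ for each of the two elements $x=(g(1+p),1)$ and $x=(1,p)$ of $\Z_p\times\Z'$, or
\item a test group.
\end{enumerate}
\end{theorem}

Condition (i) says that $X_H$ has a $\Qp$-rational cusp. Both conditions are checked in $\GL_2(\Z/N\Z)$, where $N$ is the level. In particular, for $N$ prime to $6$, solubility of $X_H$ over each completion of $\Q$ becomes a question about explicit matrices.

The theorem rests on a statement about elliptic curves. For $E/\Qp$, let $G_E\subseteq\GL_2(\Zhat)$ be the group generated by $-1$ and the image of $\Gal(\overline{\Q}_p/\Qp)$ acting on the torsion of $E$.

\begin{theorem}[= Propositions \ref{prop:split}, \ref{prop:inert}, \ref{prop:generic} and \ref{prop:exceptional}]\label{intro:images}
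Let $p\geq5$. If $E/\Qp$ has potentially good reduction, then $G_E$ contains a conjugate of a test group. Conversely, every test group is conjugate to $G_E$ for some $E/\Qp$.
\end{theorem}

One expects the rational points of a modular curve of large level to be cusps or CM points. The criterion gives a local counterpart. Let $I_1\subset\GL_2(\Z_p)$ be the group of matrices congruent to $\smat{1}{*}{0}{1}$ modulo $p$.

\begin{corollary}[= Corollary \ref{cor:CM}]\label{intro:CM}
Suppose that $X_H(\Qp)\neq\emptyset$. Then $X_H$ has a $\Qp$-rational cusp or CM point in each of the following cases:
\begin{enumerate}
\item $p\equiv1\bmod 12$;
\item $H$ contains no conjugate of $I_1\times\{1\}$, and either $p\equiv1\bmod4$ or $H$ is the product of its projections to $\GL_2(\Z_p)$ and $\GL_2(\Z')$.
\end{enumerate}
\end{corollary}

Case (ii) includes every group of level $p^n$ with $n\geq2$. The product hypothesis cannot be dropped: for $p\equiv3\bmod4$ we construct modular curves, of level divisible by arbitrarily large powers of $p$, that have $\Qp$-points but no $\Qp$-rational cusp or CM point. This leads to the following dichotomy.

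\begin{theorem}[= Theorem \ref{thm:finite}]\label{intro:finite}
Let $p\geq5$. There is a finite set $S\subset\mathbb{P}^1(\Qp)$ such that every $X_H$ with a $\Qp$-point has one with $j$-invariant in $S$ if and only if $p\equiv1\bmod4$.
\end{theorem}

Finally, for groups of $p$-power level that contain the scalars, we show that any local obstruction at $p$ is already present at level $p^2$ (Corollary \ref{cor:level}).

\subsection{Method of proof}
The tame part of $G_E$ is read off from a Weierstrass equation, and the work lies in the wild part. When $E$ is potentially ordinary, or potentially supersingular without a canonical subgroup, a generator of tame inertia acts with distinct eigenvalues modulo $p$. We show that its centraliser in the image of wild inertia is the group $Q$. In the supersingular case this comes from a comparison with a Lubin--Tate group: by Fontaine's ramification bound, two Tate modules that agree modulo $p$ agree modulo $p^2$ on a suitable ramification subgroup.

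When $E$ has a canonical subgroup, the valuations of its $p^2$-torsion points usually force wild inertia to have image $I_1$. The exception is $d=4$, in the residue discs of the curves with CM by $\sqrt{-p}$. There we write the Tate module as the space of solutions of a linear equation in $p$-adic periods and compare it with the CM Tate module. The first difference between the two is governed by an Artin--Schreier equation with unit coefficients. It is therefore \emph{unramified}, and so is entangled with the prime-to-$p$ torsion. This is the origin of the parameter $z$.

\subsection{Relation to existing literature}

\subsubsection*{Local images and local obstructions}
The action of inertia on $E[p]$ was described by Serre \cite{Ser} and, for additive reduction, by Kraus \cite{Kra}. Serre observed that it rules out $\Qp$-points on the curves attached to the exceptional subgroups of $\GL_2(\F_p)$ for large $p$ (see the introduction to \cite{MazE}). Volkov \cite{VolT,VolA} classified the rational Tate modules of elliptic curves over $\Qp$, and we use her theorem in \S\ref{sec:periods}.

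The closest earlier result is due to Bisatt, Furio and Lombardo \cite{BFL}. For $p>7$ they study the $p$-adic image of $E/\Qp$ when the image modulo $p$ normalises a non-split Cartan subgroup, and deduce that a certain curve $X_{ns}^\#(p^2)$ has no $\Qp$-points. For such $p$, the $p$-adic component of our Proposition \ref{prop:inert} is essentially contained in their Theorem 5.1, although our proof is different. They also extract torsion information from Volkov's period equation, as we do. Supersingular curves with a canonical subgroup, to which we apply that equation, are excluded from their analysis of the image.

\subsubsection*{Twists and models}
Local points on quadratic twists of $X_0(N)$ were studied by Ozman \cite{Ozm}. Semistable models are known in prime level \cite{EP} and, over highly ramified fields, in arbitrary level \cite{Wei}. We use no models or equations of $X_H$.

\subsection{Layout}
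In \S\ref{sec:prelim} we fix notation and prove the group-theoretic lemmas. The groups $\Gsp$ and $\Gin$ are treated in \S\ref{sec:unram}. Section \ref{sec:canonical} deals with curves that have a canonical subgroup, apart from the exceptional discs, which are the subject of \S\ref{sec:periods}. The results on modular curves are deduced in \S\ref{sec:modular}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation*}
\phantom{~}

\begin{tabular}{cl}
$v$ & the valuation on $\mathbb{C}_p$ with $v(p)=1$\\
$G_K$ & the absolute Galois group of a field $K$\\
$P$ & the wild inertia subgroup of $G_{\Qp}$\\
$\chi$ & the $p$-adic cyclotomic character\\
$\rho$ & the representation of $G_{\Qp}$ on $T_pE$, for the curve $E$ under discussion\\
$P_E$ & the group $\rho(P)$
\end{tabular}
\end{notation*}

By CM we mean complex multiplication over $\overline{\Q}_p$. If $E$ has CM, then $P$ commutes with the endomorphisms of $E$, so $P_E$ is abelian. The groups $G_E$ and $P_E$ are unchanged by quadratic twists.

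\subsection{Tame elements and types}
Fix a homomorphism $r\mapsto(-p)^r$ from $\Z_{(p)}$ to $\overline{\Q}_p^\times$ sending $1$ to $-p$. If $v(x)=r\in\Z_{(p)}$, let $\lc(x)\in\overline{\F}_p$ be the residue of $x/(-p)^r$. The tame quotient of $G_{\Qp}$ is generated by the arithmetic Frobenius $\sigma$ that fixes every $(-p)^r$, together with a generator $\tau$ of tame inertia. We choose $\tau$ to multiply $(-p)^{1/(p^2-1)}$ by $\gamma$. The projection onto the tame quotient has a homomorphic section \cite{Iwa}. We therefore regard $\sigma$ and $\tau$ as elements of $G_{\Qp}$ satisfying $\sigma\tau\sigma^{-1}=\tau^p$, with $\tau$ of profinite order prime to $p$. Then
\[
\chi(\tau)=g,\qquad \chi(\sigma)\equiv1\bmod p,\qquad \chi(P)=1+p\Z_p .
\]

Put $u=(-p)^{1/d}$. We say that $E/\Qp$ \emph{has type} $(\Eb,d)$ if it has an equation $y^2=x^3+u^4Ax+u^6B$ such that
\[
\mathcal E: y^2=x^3+Ax+B
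\]
is an equation over $\Z_p[u]$ reducing to $\Eb$. For a curve with potentially good reduction, the valuation of the discriminant is divisible by $2$ or $3$, and a ramified quadratic twist changes it by $6$ modulo $12$. Hence every such curve has a quadratic twist that has a type.

Galois acts on the points of $\mathcal E$ through the isomorphism with $E$. On the special fibre, $P$ acts trivially, $\tau$ acts as $\mathsf Z$ and $\sigma$ acts as $\mathsf F$. Thus
\begin{equation}\label{eq:generators}
G_E\text{ is topologically generated by }-1,\ P_E\times\{1\},\ (\rho(\tau),\mathsf Z),\ (\rho(\sigma),\mathsf F).
\end{equation}
Conversely, the action on the special fibre determines the type: $\sigma$ gives the $\F_p$-structure, and the action of $\tau$ on the tangent space gives the valuation of the discriminant modulo $12$.

Let $w=-x/y$ be the parameter of the formal group of $\mathcal E$. For $\xi\in G_{\Qp}$ we have $w(\xi R)=(u/\xi u)\,\xi(w(R))$. So if $v(w(R))=r$ and $(p^2-1)r\in\Z$, then $P$ preserves $\lc w(R)$, and
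\begin{equation}\label{eq:lc}
\lc w(\tau R)=\zeta^{-1}\gamma^{(p^2-1)r}\lc w(R),\qquad \lc w(\sigma R)=(\lc w(R))^p .
\end{equation}

If $d\in\{3,6\}$ then $A=su^2$, and if $d=4$ then $B=su^2$, for some $s\in\Z_p$. For a given type, all values of $s$ occur.

\begin{lemma}\label{lem:hasse}
Suppose $\Eb$ is supersingular, and write $[p](w)=pw+\dots+aw^p+\dots+\epsilon w^{p^2}+\cdots$. Then $\epsilon$ is a unit, the coefficients of degree less than $p$ are divisible by $p$, and those of degree less than $p^2$ lie in $(p,a)$. Moreover:
\begin{enumerate}
\item if $d=1$ or $p\mid s$, then $v(a)\geq1$;
\item if $d\geq3$ and $s$ is a unit, then $v(a)=2/d$, and $\lc(a)$ runs through $\F_p^\times$ as $s$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions are standard, as is the congruence modulo $p$ between $a$ and the coefficient of $x^{p-1}$ in $(x^3+Ax+B)^{(p-1)/2}$ \cite[\S12.4]{KM}. This settles $d=1$. That coefficient is a combination, with unit multinomial coefficients, of the monomials $A^mB^n$ with $4m+6n=p-1$. If $p\equiv2\bmod3$ the least value of $m$ is $1$, and if $p\equiv3\bmod4$ the least value of $n$ is $1$. So for $d\geq3$, $a$ is congruent modulo $p$ to $su^2$ times a unit whose residue depends only on $\Eb$.
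\end{proof}

\subsection{Lifts with complex multiplication}

\begin{lemma}\label{lem:CM}
\begin{enumerate}
\item Every type is the type of a CM curve over $\Qp$, which can be taken with $s=0$ if $d\geq3$.
\item If $\Eb$ is supersingular and $d=4$, there is also a curve of type $(\Eb,4)$ with a geometric endomorphism of square $-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\geq3$, the curves with $s=0$ have $j\in\{0,1728\}$. For $d=1$ and $\Eb$ ordinary, take the canonical lift. In the two remaining cases put $\mathcal O=\Z_{p^2}[u]$. The group $\Gamma=\Gal(\Q_{p^2}(u)/\Qp)$ acts semilinearly on $\Eb_{\F_{p^2}}$, with $\sigma$ acting through the $\F_p$-structure and $\tau$ through $\mathsf Z$. We choose an endomorphism $x$, and a $\Gamma$-equivariant embedding $\iota:\Z[x]\to\mathcal O$ lifting the action on the tangent space, as follows.

For $d=1$, take an endomorphism $y$ that acts on the tangent space by an element of $\F_{p^2}\setminus\F_p$, and put $x=y-\sigma(y)$. Then $x$ has trace zero and degree prime to $p$, and $\sigma$ negates both $x$ and $\iota(x)$. For (ii), take $x=\mathsf F$ and $\iota(x)=u^2$. Both are fixed by $\sigma$ and negated by $\tau$.

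In either case $\Z_p[x]$ is the ring of integers of a quadratic extension of $\Qp$. By \cite[Proposition 2.1]{Gro} and the Serre--Tate theorem, $(\Eb_{\F_{p^2}},x)$ has a lift to $\mathcal O$ on whose tangent space $x$ acts by $\iota(x)$, and this lift is unique up to unique isomorphism. Hence the action of $\Gamma$ lifts, and the generic fibre descends to a curve over $\Qp$ of the required type.
\end{proof}

\subsection{Group theory}
We use two standard facts about a finite group $\Delta$ of order prime to $p$. First, an extension of $\Delta$ by a pro-$p$ group splits, and any two complements are conjugate (Schur--Zassenhaus). Second, a $\Delta$-equivariant surjection of pro-$p$ groups is surjective on fixed points (\emph{coprime action}). Their use in the study of Galois images goes back at least to Boston \cite{Bos}.

Let $J=\diag(1,-1)$, so that $J\Pi=-\Pi J$. The matrices that are upper triangular modulo $p$ form the order $\mathfrak A=\Z_p[\Pi]\oplus\Z_p[\Pi]J$, with radical $\Rad=\Pi\mathfrak A$. We have $I_1=1+\Rad$, and $\Rad^i/\Rad^{i+1}$ has $\F_p$-basis $\Pi^i,\Pi^iJ$. Define homomorphisms $I_1\to\F_p$ by
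\[
b(x)=x_{12},\qquad c(x)=x_{21}/p,\qquad \delta(x)=(\det x-1)/p .
\]
Put $Q_\infty=1+\Pi\,\Z_p[\Pi]$ and $Q_m=Q_\infty(1+\Rad^{2m+1})$ for $m\geq1$. By convention $\Rad^\infty=0$.

\begin{lemma}\label{lem:iwahori}
Let $U$ be a closed subgroup of $I_1$.
\begin{enumerate}
\item The maps $(b,c,\delta):I_1\to\F_p^3$ and $(b,\delta):Q_\infty\to\F_p^2$ are the Frattini quotients.
\item Suppose none of $b,c,\delta$ vanishes on $U$, and $U$ is normalised by an element of $\mathfrak A^\times$ whose diagonal entries have ratio $\eta\not\equiv\pm1\bmod p$. Then $U=I_1$.
\item Let $z\in1+p\Z_p$ and $m=v(z-1)\leq\infty$. Suppose $U(1+\Rad^{2m+1})=Q_m$, and $U$ is normalised by an element congruent to $\diag(z^{-1},z)$ modulo $\Rad^{2m+1}$. Then $U=Q_m$.
\item Let $t$ be a scalar multiple of $J$, and let $t'\in I_1t$. If both have finite order prime to $p$ and $t'$ normalises $Q_m$, then $t'\in Q_mt$.
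\end{enumerate}
\end{lemma}

\begin{proof}
As $p\geq5$, we have
\begin{equation}\label{eq:power}
(1+x)^p\equiv1+px\bmod\Rad^{i+3}\qquad\text{for }x\in\Rad^i,\ i\geq1 .
\end{equation}

(i) Both maps are onto. The group $I_1$ is topologically generated by the three elements $1+p$, $\smat1101$ and $\smat10p1$, by the Iwahori factorisation: the product of the last two has diagonal part $\diag(1+p,(1+p)^{-1})$. By \eqref{eq:power}, $Q_\infty$ is topologically generated by $1+\Pi$ and $1+p$.

(ii) The given element acts on the coordinates $b,c,\delta$ with the distinct eigenvalues $\eta,\eta^{-1},1$. So $U$ surjects onto $\F_p^3$, and we apply (i).

(iii) We may assume $m<\infty$. The group $U$ contains an element congruent to $1+\Pi^i$ modulo $\Rad^{i+1}$ for $i=1,2$, hence for every $i\geq1$ by \eqref{eq:power}. If $x\equiv1+\Pi$ modulo $\Rad^2$ and $y\equiv1+\nu\Pi^iJ$ modulo $\Rad^{i+1}$, with $\nu\in\Z_p$, then
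\begin{equation}\label{eq:commutator}
xyx^{-1}y^{-1}\equiv1+2\nu\,\Pi^{i+1}J\bmod\Rad^{i+2}.
\end{equation}
The normalising element is such a $y$, with $i=2m$ and $\nu$ a unit. Its iterated commutators with a suitable $x\in U$ lie in $U$, and supply the leading terms $\Pi^iJ$ for all $i\geq2m+1$. As $U$ is closed, it contains $1+\Rad^{2m+1}$.

(iv) Since $t$ normalises $Q_m$, so does $n=t't^{-1}\in I_1$. Write $n=xy$ with $x\in Q_\infty$ and $y\in1+\Pi\,\Z_p[\Pi]J$. By \eqref{eq:commutator} we must have $y\in1+\Rad^{2m}$. If $m=\infty$ we are done. Otherwise $Q_\infty(1+\Rad^{2m})/Q_m$ has order $p$ and is generated by a diagonal matrix, so $n$ and $t$ commute modulo $Q_m$. The orders of $t$ and $nt$ are prime to $p$, so $n\in Q_m$.
\end{proof}

\section{The split and inert groups}\label{sec:unram}

\subsection{Ordinary reduction}

\begin{proposition}\label{prop:split}
Let $E$ have type $(\Eb,d)$ with $\Eb$ ordinary. Then $G_E$ contains a conjugate of $\Gsp(\Eb,d)$. Equality holds for the CM curve of Lemma \ref{lem:CM}(i).
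\end{proposition}

\begin{proof}
Let $Q,t,f$ be as in the first row of Definition \ref{def:groups}. The representation $\rho$ is upper triangular, with determinant $\chi$ and quotient character given by the action on $T_p\Eb$. On this quotient $P$ acts trivially and $\sigma$ acts by $\alpha$. The automorphism $\mathsf Z$ has degree one and acts on the tangent space by $\zeta^{-1}$, so it acts on $T_p\Eb$ by $\zeta=g^k$.

The diagonal entries of $\rho(\tau)$ have ratio $g^{1-2k}$, which is not $1$ modulo $p$ because the exponent is odd. After an upper unipotent change of basis, $\rho(\tau)=t$. As $t^p=t$, the matrix $\rho(\sigma)$ commutes with $t$. It is therefore diagonal, and lies in $Qf$. By coprime action applied to $\det:P_E\to1+p\Z_p$, the centraliser of $t$ in $P_E$ is $Q$. The containment now follows from \eqref{eq:generators}.

If $E$ has CM, then $P_E$ is abelian and contains $Q$. So it is diagonal, and $P_E=Q$.
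\end{proof}

\subsection{Supersingular reduction without a canonical subgroup}
Let $W=G_{\Qp}^1\subset P$ be the first ramification group in the upper numbering, and let $\breve\Q_p$ be the completion of the maximal unramified extension of $\Qp$.

\begin{lemma}\label{lem:fontaine}
Let $L/\breve\Q_p$ have degree $e<p-1$. Let $\rho_1,\rho_2:G_L\to\GL_n(\Z_p)$ be the Tate modules of two $p$-divisible groups over $\mathcal O_L$. If $\rho_1\equiv\rho_2\bmod p$, then $\rho_1(\xi)\equiv\rho_2(\xi)\bmod p^2$ for all $\xi\in W$.
\end{lemma}

\begin{proof}
Fontaine's theorem \cite[Th\'eor\`eme A]{Fon} says, in the usual upper numbering, that $G_L^i$ acts trivially on any finite flat commutative group scheme over $\mathcal O_L$ killed by $p$ when $i>e+\frac{e}{p-1}-1$. As $L$ is tame we have $W=G_L^e$, which is in this range.

The lattice $\Lambda=\{(x,y):x\equiv y\bmod p\}$ in $\rho_1\oplus\rho_2$ is $G_L$-stable. By schematic closure it is the Tate module of a $p$-divisible group over $\mathcal O_L$. Hence $\xi\in W$ acts trivially on $\Lambda/p\Lambda$. Applying this to $(x,x)$ gives $(\rho_1(\xi)x-x,\rho_2(\xi)x-x)\in p\Lambda$, which implies the claim.
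\end{proof}

\begin{proposition}\label{prop:inert}
Let $E$ have type $(\Eb,d)$ with $\Eb$ supersingular and $v(a)\geq1$. Then $E[p]$ is irreducible, and $G_E$ contains a conjugate of $\Gin(\Eb,d)$. Equality holds for the CM curve of Lemma \ref{lem:CM}(i).
\end{proposition}

\begin{proof}
Let $Q=1+p\Z_{p^2}$ and $t=\gamma\zeta^{-1}$. The Newton polygon of $[p](w)$ shows that all non-zero $p$-torsion points have $v(w)=1/(p^2-1)$. The map $R\mapsto\lc w(R)$, with $0\mapsto0$, identifies $E[p]$ additively with the roots of $\epsilon X^{p^2}-X$ in $\overline\F_p$. These roots form an $\F_{p^2}$-line. By \eqref{eq:lc}, $P$ acts trivially on it and $\tau$ acts by $t$. We identify $T_pE$ with $\Z_{p^2}$ compatibly with this $\F_{p^2}$-structure. By Schur--Zassenhaus we can do so in such a way that $\rho(\tau)=t$.

Since $24\mid p^2-1$, the element $t$ is an odd power of $\gamma$, so its reduction is not in $\F_p$. In particular $E[p]$ is irreducible. The relation $\sigma\tau\sigma^{-1}=\tau^p$ shows that $\rho(\sigma)$ is conjugate-linear. Its determinant is $1$ modulo $p$, so $\rho(\sigma)\in Qf_0$ for a suitable choice of $f_0$.

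Let $\psi:G_{\breve\Q_p}\to\Z_{p^2}^\times$ be the character of the Lubin--Tate group over $\Z_{p^2}$ with $[p](X)=pX+X^{p^2}$. Then $\psi(\tau)=\gamma$ and $\psi(P)=\psi(W)=Q$. If $d\neq6$, take $L=\breve\Q_p(u)$. Its degree $d$ is less than $p-1$, since $d=4$ forces $p\geq7$. The group $G_L$ is generated by $P$ and $\tau^d$, so $\rho\equiv\psi\bmod p$ on $G_L$. If $d=6$, we instead twist $E$ by $\sqrt{-p}$ and take $L=\breve\Q_p(u^2)$. The twist has good reduction over $L$ because $-\mathsf Z^3=1$, and $\tau^3$ acts on its Tate module by $-t^3=\gamma^3$. Twisting does not change the action of $P$.

In all cases Lemma \ref{lem:fontaine} shows that $\rho(W)$ and $Q$ have the same image modulo $p^2$. By coprime action, the centraliser of $t$ in $P_E$ is a closed subgroup of $Q$ that surjects onto $Q/Q^p$. It is therefore equal to $Q$, and the containment follows from \eqref{eq:generators}. If $E$ has CM, then $P_E$ centralises $Q$ and is trivial modulo $p$, so $P_E=Q$.
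\end{proof}

\section{Curves with a canonical subgroup}\label{sec:canonical}

In this section $E$ has type $(\Eb,d)$ with $\Eb$ supersingular, $d\geq3$ and $s$ a unit. Put $h=v(a)=2/d$ and $k=(p+1)/d$, and let $t=\diag(g^{1-k},g^k)$.

\begin{lemma}\label{lem:canonical}
There is a Galois-stable subgroup $C\subset E[p]$ of order $p$, the canonical subgroup. In any basis of $T_pE$ whose first vector reduces into $C$, the following hold.
\begin{enumerate}
\item $P_E\subseteq I_1$, $\rho(\tau)\in I_1t$ and $\rho(\sigma)\in I_1\diag(z^{-1},z)$, where $z\in\Z_p^\times$ is any lift of $\lc(a)$.
\item None of $b,c,\delta$ vanishes on $P_E$, and $(b,\delta):P_E\to\F_p^2$ is onto.
\item Up to homothety, the only $P$-stable lattices in $V_pE$ are $T_pE$ and $T_p(E/C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\frac13\leq h\leq\frac23<\frac{p}{p+1}$. By Lemma \ref{lem:hasse}, the Newton polygon of $[p](w)$ has vertices $(1,1)$, $(p,h)$ and $(p^2,0)$. So $p-1$ points of $E[p]$ have $v(w)=(1-h)/(p-1)$, and the other non-zero points have the smaller valuation $h/(p^2-p)$. The former, together with $0$, make up $C$.

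(i) On $C$ the map $\lc w$ is additive, and its non-zero values satisfy $X^{p-1}=\lc(a)^{-1}$. By \eqref{eq:lc}, $\sigma$ acts on $C$ by $\lc(a)^{-1}$, and $\tau$ acts by $\gamma^{-(p-1)k}\gamma^{p+1-2k}=g^{1-k}$. The determinant gives the action on $E[p]/C$.

(ii) The valuation $h/(p^2-p)$ has $p$ in its denominator, so $P$ moves the points outside $C$. Thus $b\neq0$ on $P_E$. Next let $0\neq R\in C$. Since $v(w(R))<h$, the Newton polygon of $[p](w)-w(R)$ has a single segment of negative slope, and its roots have valuation $(1-h)/(p^2(p-1))$. The $P$-orbit of a point $R'$ with $pR'=R$ therefore has at least $p^2$ elements. If $c$ vanished on $P_E$, the orbit of the first basis vector of $E[p^2]$ would have at most $p$ elements. So $c\neq0$. Finally $\delta\neq0$ because $\chi(P)=1+p\Z_p$. The maps $b$ and $\delta$ are independent because $\tau$ acts on them by $g^{1-2k}\neq1$ and by $1$.

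(iii) Choose $x\in P_E$ with $b(x)c(x)\neq0$. Its traceless part has determinant of valuation $1$, so $\Z_p[x]$ is the ring of integers of a ramified quadratic extension of $\Qp$. The lattices stable under this ring fall into two homothety classes.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $z\in\Z_p^\times$, and suppose that $d\neq4$ or $z\not\equiv\pm1\bmod p$. Then $\Gram(\Eb,d,z)$ contains $I_1\times\{1\}$. It is conjugate to $G_E$ whenever $\lc(a)\equiv z$, and such curves $E$ exist.
\end{proposition}

\begin{proof}
For $d=3$ and $d=6$, the cube of $g^{1-2k}$ is $g^{-1}$ and $g$ respectively, so $g^{1-2k}\neq\pm1$. For $d=4$ we have $p\equiv3\bmod4$, so $z\not\equiv\pm1$ implies $z^{-2}\not\equiv\pm1$. In all cases Lemma \ref{lem:iwahori}(ii) applies. It shows that $\Gram(\Eb,d,z)$ contains $I_1\times\{1\}$ and, together with Lemma \ref{lem:canonical}, that $P_E=I_1$. The two groups then agree by \eqref{eq:generators} and Lemma \ref{lem:canonical}(i). Existence follows from Lemma \ref{lem:hasse}(ii).
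\end{proof}

\section{The exceptional discs}\label{sec:periods}

It remains to treat $d=4$ and $\lc(a)=\pm1$. Here $p\equiv3\bmod4$, and $t$ is a scalar multiple of $J$ because $g^{1-2k}=-1$.

We first remove the sign. The unramified quadratic twist of $E$ has the same type up to isomorphism, and the opposite value of $\lc(a)$ by Lemma \ref{lem:canonical}(i). Also $\mathsf Z\mathsf F\mathsf Z^{-1}=-\mathsf F$, so $(1,\mathsf Z)$ conjugates $\Gram(\Eb,4,z)$ to $\Gram(\Eb,4,-z)$. The following result therefore completes the proof of Theorem \ref{intro:images}.

\begin{proposition}\label{prop:exceptional}
Let $\Eb$ be supersingular, and let $E$ have type $(\Eb,4)$ with $v(a)=\frac12$ and $\lc(a)=1$. There are $z\in1+p\Z_p$ and a basis of $T_pE$ such that, with $m=v(z-1)$ and $f=\diag(z^{-1},z)$,
\[
P_E=Q_m,\qquad \rho(\tau)\in Q_mt,\qquad \rho(\sigma)\in Q_mf,\qquad G_E=\Gram(\Eb,4,z).
\]
For each $\Eb$, every $z\in1+p\Z_p$ occurs, and $z=1$ occurs for a CM curve.
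\end{proposition}

\subsection{Volkov's theorem}
Put $M=\Qp(u)$ and $\pi=-u^2$, so that $\pi^2=-p$. The group $G_M$ contains $P$ and $\sigma$. Let $\varphi$ be the Frobenius of $B_{\mathrm{cris}}^+$, let $\theta:B_{\mathrm{cris}}^+\to\mathbb{C}_p$ be the usual map, and put $\mathcal B=(B^+_{\mathrm{cris}})^{\varphi^2=-p}$. For $z\in\Z_p^\times$, define $G_M$-equivariant maps $\mathcal B\to\mathbb{C}_p$ by
\[
\mu=\pi^{-1}\,\theta\circ\varphi,\qquad \lambda_z=\theta+z\mu ,
\]
and let $V_z=\ker\lambda_z$. A direct calculation gives
\begin{equation}\label{eq:phi}
\lambda_z\circ\varphi=z\pi\,\lambda_{1/z}.
\end{equation}

\begin{theorem}[Volkov]\label{thm:volkov}
Let $p\equiv3\bmod4$, $p>3$. Let $E$ run through the elliptic curves over $\Qp$ with semistability defect $4$ and a canonical subgroup. The restrictions to $G_M$ of the representations $V_pE$ are, up to isomorphism, exactly the $V_z$ with $z\in\Z_p^\times$.
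\end{theorem}

This is the case $e=4$, $v(\alpha)=1$ of \cite[Theorem 2.1, p.~125 and p.~133]{VolT}, where $\alpha=p/z$ is Volkov's parameter; see also \cite{VolA}. The statements we need are recalled in \cite[Theorem 3.3, Remark 3.5(ii) and Lemma 3.7]{BFL}, in the language of Witt bivectors.

\subsection{Lattices in $V_z$}
Let $\mathfrak m^\flat$ be the maximal ideal of the tilt of $\mathcal O_{\mathbb{C}_p}$. The map
\[
q\longmapsto x(q)=\sum_{n\in\Z}(-p)^n\,[q^{p^{-2n}}]
\]
is a Galois-equivariant bijection $\mathfrak m^\flat\to\mathcal B$, under which the $\Z_p$-module structure of $\mathcal B$ is given by a one-dimensional formal group law over $\F_p$ \cite[\S4.4]{FF}. We have $\varphi\,x(q)=x(q^p)$. Writing $q_n=\theta([q^{p^{-n}}])$, we get
\begin{equation}\label{eq:series}
\lambda_z(x(q))=\sum_{n\text{ even}}\pi^nq_n+z\sum_{n\text{ odd}}\pi^nq_n .
\end{equation}
Put $r=\frac{p}{2(p-1)}$. For $i\geq0$ define $\Z_p$-modules
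\[
\mathcal B^i=\{x(q):v(q_0)\geq p^ir\},\qquad D^i=\{y\in\mathbb{C}_p:v(y)\geq r+\tfrac i2\},\qquad \Lambda_z^i=V_z\cap\mathcal B^i .
\]
Then $\varphi\mathcal B^i=\mathcal B^{i+1}$ and $p\mathcal B^i=\mathcal B^{i+2}$. Hence $\Lambda_z:=\Lambda_z^0$ is a $G_M$-stable lattice in $V_z$, and \eqref{eq:phi} gives $\varphi\Lambda_{1/z}^i=\Lambda_z^{i+1}$.

For $x=x(q)\in\mathcal B^0$, let $\overline x\in\overline\F_p$ be the residue of $q_1/(-p)^{r/p}$. The map $x\mapsto\overline x$ is additive, invariant under $P$ and zero on $\mathcal B^1$. It satisfies $\overline{\sigma x}=\overline x^{\,p}$.

\begin{lemma}\label{lem:lattice}
Let $z\in\Z_p^\times$.
\begin{enumerate}
\item Both $\lambda_z$ and $\mu$ send $\mathcal B^i$ into $D^i$. For $x\in\mathcal B^0$, the residues of $\lambda_z(x)/(-p)^r$ and $\mu(x)/(-p)^r$ are $\overline x^{\,p}-z\overline x$ and $-\overline x$.
\item The map $x\mapsto\overline x$ identifies $\Lambda_z/\Lambda_z^1$ with the set of roots of $X^p-zX$. In particular, $\sigma$ acts on this quotient by $z$.
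\item If $x\in\mathcal B^i$ and $\lambda_z(x)\in D^n$ with $n\geq i$, then $x\in\Lambda_z^i+\mathcal B^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term of index $n$ in \eqref{eq:series} has valuation $\frac n2+p^{-n}v(q_0)$, a strictly convex function of $n$. When $v(q_0)=p^ir$, its minimum is $r+\frac i2$, attained exactly at $n=i$ and $n=i+1$. As $q_0=q_1^p$, this gives (i).

When $r<v(q_0)<pr$, the minimum is attained only at $n=1$ and is less than $r+\frac12$, so $\lambda_z(x(q))\notin D^1$. It follows that $x\mapsto\overline x$ embeds
\[
Y=\{x\in\mathcal B^0:\lambda_z(x)\in D^1\}/\mathcal B^1
\]
in the set of roots of $X^p-zX$. Hence $\Lambda_z/\Lambda_z^1\subseteq Y$ has order at most $p$. The same is true of $\Lambda_z^1/\Lambda_z^2\cong\Lambda_{1/z}/\Lambda_{1/z}^1$. Since $\Lambda_z^2=p\Lambda_z$ has index $p^2$, both quotients have order $p$. This proves (ii), and also that $\Lambda_z/\Lambda_z^1=Y$, which is (iii) for $(i,n)=(0,1)$. Applying powers of $\varphi$ gives the case $n=i+1$, and the general case follows by induction.
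\end{proof}

By Lemma \ref{lem:canonical}(iii), the $P$-stable lattices of $V_z$ are, up to homothety, $\Lambda_z$ and $\Lambda_z^1\cong\Lambda_{1/z}$.

\begin{lemma}\label{lem:realise}
Fix a supersingular type $(\Eb,4)$. The $G_M$-modules $T_pE$, for $E$ of this type with $s$ a unit, are exactly the $\Lambda_z$ with $z\in\Z_p^\times$. If $T_pE\cong\Lambda_z$, then $z\equiv\lc(a)\bmod p$.
\end{lemma}

\begin{proof}
Each $T_pE$ has this form by Theorem \ref{thm:volkov} and the preceding remark. The congruence follows from Lemmas \ref{lem:canonical}(i) and \ref{lem:lattice}(ii).

Conversely, given $z$, Theorem \ref{thm:volkov} provides $E$ with $V_pE\cong V_z$. Replacing $E$ by $E/C$ if necessary, we have $T_pE\cong\Lambda_z$. A twist by $\sqrt{-p}\in M$ does not change the $G_M$-module, so we may assume that $E$ has a type $(\Eb{}',4)$. As $E[p]$ is reducible, $s$ is a unit by Proposition \ref{prop:inert}.

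There are two curves over $\F_p$ with $j=1728$, namely $y^2=x^3\pm x$. The isogeny with kernel generated by $(0,0)$ exchanges them, because $-4$ is not a square modulo $p$. The point $(0,0)$ is fixed by $\mathsf F$ and $\mathsf Z$, so it lifts to a $\Qp$-rational point of order $2$ on $E$. The quotient of $E$ by this point has the other type and the same $p$-adic Tate module.
\end{proof}

\subsection{Comparison with the CM lattice}
The lattice $\Lambda_1$ is free of rank one over $\Z_p[\varphi]$, so $G_M$ acts on it by a character $\kappa:G_M\to\Z_p[\varphi]^\times$. We also view $\kappa$ as taking values in $\Z_p[\Pi]^\times$, via $\varphi\mapsto\Pi$. By Lemma \ref{lem:lattice}(ii), $\kappa(\sigma)$ and $\kappa(P)$ lie in $Q_\infty$. Since $\Lambda_1$ comes from an elliptic curve, Lemmas \ref{lem:canonical}(ii) and \ref{lem:iwahori}(i) give
\begin{equation}\label{eq:kappa}
\kappa(P)=Q_\infty .
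\end{equation}
Put $n(\sigma)=1$, and $n(\xi)=0$ for $\xi\in P$.

\begin{lemma}\label{lem:deviation}
Let $z\in1+p\Z_p$, $m=v(z-1)$ and $f=\diag(z^{-1},z)$. In a suitable basis $(e_1,e_2)$ of $\Lambda_z$ with $e_1\in\Lambda_z^1$, every $\xi\in P\cup\{\sigma\}$ acts by a matrix congruent to
\[
\kappa(\xi)f^{n(\xi)}\mod\Rad^{2m+1}.
\]
\end{lemma}

\begin{proof}
For $z=1$ take $e_1=\varphi e_2$. Assume now that $m<\infty$, and let $y\in\Lambda_z$. Then $\lambda_1(y)=-(z-1)\mu(y)$ lies in $D^{2m}$. By Lemma \ref{lem:lattice}(iii) we can write
\[
y=y_0+(z-1)y_1,\qquad y_0\in\Lambda_1,\quad y_1\in\mathcal B^0,\quad \lambda_1(y_1)=-\mu(y).
\]
Taking residues in the last equation gives the Artin--Schreier equation
\begin{equation}\label{eq:AS}
\overline{y_1}^{\,p}-\overline{y_1}=\overline y .
\end{equation}

Consider $x=\xi y_1-y_1-n(\xi)y_0$. We have $\overline{y_0}=\overline y$, so $\overline x=0$: this follows from \eqref{eq:AS} if $\xi=\sigma$, and from invariance under $P$ otherwise. Moreover $\xi y-y\in\Lambda_z^1$ by Lemma \ref{lem:lattice}(ii), so $\lambda_1(x)=-\mu(\xi y-y)\in D^1$. Parts (iii) and (ii) of that lemma now give $x\in\mathcal B^1$. Since $\xi y_0=\kappa(\xi)y_0$ and $\kappa(\xi)\equiv1\bmod\varphi$, we obtain
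\begin{equation}\label{eq:first}
\xi y\equiv z^{n(\xi)}\kappa(\xi)y\mod\mathcal B^{2m+1}\qquad(y\in\Lambda_z).
\end{equation}
Replacing $z$ by $1/z$ and applying $\varphi$, we also obtain
\begin{equation}\label{eq:second}
\xi y\equiv z^{-n(\xi)}\kappa(\xi)y\mod\mathcal B^{2m+2}\qquad(y\in\Lambda_z^1).
\end{equation}

Choose $e_2\in\Lambda_z\setminus\Lambda_z^1$. By \eqref{eq:phi}, $\lambda_z(\varphi e_2)=\pi(1-z^2)\mu(e_2)\in D^{2m+1}$. So Lemma \ref{lem:lattice}(iii) gives $e_1\in\Lambda_z^1$ with
\[
\varphi e_2\equiv e_1\bmod\mathcal B^{2m+1},\qquad\text{and hence}\qquad \varphi e_1\equiv-pe_2\bmod\mathcal B^{2m+2}.
\]
As $e_1\notin\Lambda_z^2$, the pair $(e_1,e_2)$ is a basis. The two congruences allow us to replace $\varphi$ by the matrix $\Pi$ in \eqref{eq:first} for $y=e_2$, and in \eqref{eq:second} for $y=e_1$. Thus $\xi-\kappa(\xi)f^{n(\xi)}$ sends $e_2$ into $\Lambda_z^{2m+1}$ and $e_1$ into $\Lambda_z^{2m+2}$. This says exactly that it lies in $\Rad^{2m+1}$.
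\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
By Lemma \ref{lem:realise} we have $T_pE\cong\Lambda_z$ with $z\in1+p\Z_p$, and every such $z$ occurs. Use the basis of Lemma \ref{lem:deviation}. By \eqref{eq:kappa} we have $P_E(1+\Rad^{2m+1})=Q_m$, and some element of $P_E\,\rho(\sigma)$ is congruent to $f$ modulo $\Rad^{2m+1}$. This element normalises $P_E$. So $P_E=Q_m$ by Lemma \ref{lem:iwahori}(iii), and $\rho(\sigma)\in Q_mf$.

The element $\rho(\tau)\in I_1t$ normalises $P_E$, so it lies in $Q_mt$ by Lemma \ref{lem:iwahori}(iv). Lemma \ref{lem:iwahori}(iii) also shows that $\Gram(\Eb,4,z)$ contains $Q_m\times\{1\}$. Hence this group equals $G_E$, by \eqref{eq:generators}.

Finally, consider the CM curve of Lemma \ref{lem:CM}(ii). The kernel of $\sqrt{-p}$ is Galois-stable, so $s$ is a unit by Proposition \ref{prop:inert}. As $P_E$ is abelian, it is neither $I_1$ nor $Q_m$ with $m$ finite. So, after an unramified quadratic twist if necessary, this curve has $z=1$.
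\end{proof}

\section{Application to modular curves}\label{sec:modular}

\subsection{The criterion}
We use two standard facts; see \cite[VI.3.2 and VI.5]{DR} and \cite[\S2]{RSZB}.
\begin{itemize}
\item $X_H$ has a $\Qp$-point above $j\in\Qp$ if and only if there is $E/\Qp$ with $j(E)=j$ such that $G_E$ is contained in a conjugate of $H$.
\item $X_H$ has a $\Qp$-rational cusp if and only if some conjugate of $H$ contains a matrix $\smat x*01$ for every value $x\in\Zhat^\times$ of the adelic cyclotomic character on $G_{\Qp}$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
We have $X_H(\Qp)\neq\emptyset$ if and only if condition (i) or (ii) of Theorem \ref{intro:criterion} holds. Condition (i) is equivalent to the existence of a $\Qp$-rational cusp.
\end{theorem}

\begin{proof}
The image of the adelic cyclotomic character is topologically generated by $(g(1+p),1)$ and $(1,p)$, which gives the second assertion. Condition (ii) produces a point by the converse part of Theorem \ref{intro:images}.

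Suppose now that $G_E\subseteq H$ for some $E/\Qp$. If $E$ has potentially good reduction, then (ii) holds by Theorem \ref{intro:images}. Otherwise a quadratic twist of $E$ is a Tate curve. Galois acts on its torsion by matrices $\smat x*01$ with $x$ the adelic cyclotomic character, so (i) holds.
\end{proof}

\begin{example}
Let $p\geq11$, and suppose that $H$ modulo $p$ normalises a non-split Cartan subgroup. The normaliser has no element of order $p$, and its elements that are diagonalisable over $\F_p$ or lie outside the Cartan have scalar square. For $\Gsp$ and $\Gin$, the projective order of $t$ is at least $(p-1)/3>2$. So only $\Gin$ can give a $\Qp$-point, and its $t$ must reduce into the given Cartan. Thus $X_H(\Qp)\neq\emptyset$ forces $H$ to contain $1+p\Z_{p^2}$ for a lift of that Cartan. This recovers the obstruction for $X_{ns}^\#(p^2)$ found in \cite{BFL}.
\end{example}

\subsection{Cusps and CM points}

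\begin{corollary}\label{cor:CM}
Under the hypotheses of Corollary \ref{intro:CM}, $X_H$ has a $\Qp$-rational cusp or CM point.
\end{corollary}

\begin{proof}
We may assume that $H$ contains a test group. The groups $\Gsp$, $\Gin$ and $\Gram(\Eb,4,1)$ come from CM curves. If $p\equiv1\bmod12$ there are no groups $\Gram$. If $H$ contains no conjugate of $I_1\times\{1\}$, Proposition \ref{prop:generic} leaves, up to conjugacy, only $\Gram(\Eb,4,z)$ with $z\equiv1\bmod p$, and this requires $p\equiv3\bmod4$. If $H$ is a product and contains $(f,\mathsf F)$, then it contains $(1,\mathsf F)$, and hence $\Gram(\Eb,4,1)$.
\end{proof}

We now show that the product hypothesis is needed. Let $p\equiv3\bmod4$ and $m\geq1$. Put $z=1+p^m$, and let $t$ and $f$ be as for $\Gram(\Eb,4,z)$. The group $K_m=\langle-1,t,f\rangle Q_m$ satisfies $K_m/Q_m\cong\langle-1,t\rangle\times\Z/p\Z$. Let $\beta:K_m\to\Z/p\Z$ be the second projection, normalised by $\beta(f)=1$.

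By Chebotarev's theorem there is a prime $\ell\equiv1\bmod p$ such that $p$ is not a $p$-th power modulo $\ell$. Choose a homomorphism $\nu:\F_\ell^\times\to\Z/p\Z$ with $\nu(p)=1$, and put
\[
H_m=\{(x,y)\in K_m\times\GL_2(\Z'):\beta(x)=\nu(\det y\bmod\ell)\}.
\]
This group has level $p^{m+1}\ell$ and surjective determinant.

\begin{proposition}\label{prop:Hm}
The curve $X_{H_m}$ has $\Qp$-points. None of them is a cusp or a CM point, and each comes from a curve $E$ with $P_E$ open in $\GL_2(\Z_p)$.
\end{proposition}

\begin{proof}
As $\det\mathsf F=p$ and $\det\mathsf Z=1$, the group $H_m$ contains $\Gram(\Eb,4,z)$. So there are $\Qp$-points.

Let $E/\Qp$ satisfy $G_E\subseteq H_m$. Then $\beta\circ\rho$ is the composite of $\nu$ with the cyclotomic character modulo $\ell$. It is therefore unramified and sends $\sigma$ to $1$. In particular $P_E\subseteq Q_m$. The traceless part of an element of $Q_m$ is $x\Pi+yJ$ with $x\in\Z_p$ and $y\in\Pi^{2m+1}\Z_p[\Pi]$. Its determinant is $px^2-\det y$, whose valuation is either $1$ or at least $3$.

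If $E$ were potentially multiplicative, or covered by Proposition \ref{prop:split} or \ref{prop:inert}, then $P_E$ would contain an element whose eigenvalues differ by $p$ times a unit. The traceless part of such an element has determinant of valuation $2$, which we have just excluded. This also rules out $\Qp$-rational cusps, since any such cusp is a limit of $\Qp$-points with $v(j)<0$.

So $E$ is covered by Proposition \ref{prop:generic} or \ref{prop:exceptional}, up to a quadratic twist. If $P_E$ were not open, we would have $\rho(\sigma)\in\pm P_E$, contradicting $\beta(\rho(\sigma))=1$. Hence $P_E$ is open, and $E$ does not have CM.
\end{proof}

\begin{theorem}\label{thm:finite}
A finite set $S$ as in Theorem \ref{intro:finite} exists if and only if $p\equiv1\bmod4$.
\end{theorem}

\begin{proof}
If $p\equiv1\bmod4$, then every group $\Gram(\Eb,d,z)$ has $d\neq4$, so it depends only on $z\bmod p$ by Proposition \ref{prop:generic}. There are thus finitely many test groups up to conjugacy. Let $S$ consist of $\infty$ and the $j$-invariant of one curve realising each of them.

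If $p\equiv3\bmod4$, the index of $K_m$ in $\GL_2(\Z_p)$ tends to infinity with $m$. By Proposition \ref{prop:Hm}, a given $j\in\mathbb{P}^1(\Qp)$ therefore lifts to $X_{H_m}(\Qp)$ for only finitely many $m$, although all these sets are non-empty.
\end{proof}

\subsection{Prime power level}
We identify an open subgroup of $\GL_2(\Z_p)$ with its inverse image in $\GL_2(\Zhat)$.

\begin{corollary}\label{cor:level}
Let $H\subseteq\GL_2(\Z_p)$ be an open subgroup containing the scalars $\pm(1+p\Z_p)$, and let $\widetilde H=H\cdot(1+p^2M_2(\Z_p))$. Then $X_H(\Qp)\neq\emptyset$ if and only if $X_{\widetilde H}(\Qp)\neq\emptyset$.
\end{corollary}

\begin{proof}
Suppose that $X_{\widetilde H}(\Qp)\neq\emptyset$. After conjugation, $\widetilde H$ contains $Q,t,f$ from a row of Definition \ref{def:groups}, or else condition (i) of Theorem \ref{intro:criterion} holds. In the latter case we diagonalise $\smat{g(1+p)}{*}{0}{1}$ and put $Q=\diag(1+p\Z_p,1)$, $t=\diag(g,1)$ and $f=1$.

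Let $Q^+=(1+p\Z_p)Q$, and let $\Delta$ be the finite group generated by $-1$, $t$ and the prime-to-$p$ part of $f$. The order of $\Delta$ is prime to $p$. By Theorem \ref{thm:criterion}, it suffices to show that a conjugate of $H$ contains $Q^+$ and $\Delta$; for $\Gram$, this amounts to replacing $z$ by its Teichm\"uller representative. By Schur--Zassenhaus, after conjugating $H$ by an element of $1+p^2M_2(\Z_p)$, we have $\Delta\subseteq H$.

Outside the case of $\Gram$, the group $Q^+$ is the centraliser of $t$ in $1+pM_2(\Z_p)$. By coprime action $H\cap Q^+$ surjects onto $Q^+$ modulo $p^2$, so $Q^+\subseteq H$.

In the case of $\Gram$ we have $Q^+=Q_\infty$. Choose $x\in H$ with $x\equiv1+\Pi\bmod p^2$. If $d\neq4$ or $z\not\equiv\pm1$, then $H\supseteq I_1$ by Lemma \ref{lem:iwahori}(ii). Otherwise $t$ is a scalar multiple of $J$, and $y=xtx^{-1}t^{-1}\in H$ satisfies $\det y=1$ and $JyJ=y^{-1}$. Hence the diagonal entries of $y$ are equal. As $b(y)=2$ and $c(y)=-2$, the ratio $-y_{21}/(py_{12})$ lies in $1+p\Z_p$ and is a square. So a diagonal conjugation, which fixes $\Delta$, moves $y$ into $Q_\infty$. Together with the scalars, $y$ then generates $Q_\infty$ by Lemma \ref{lem:iwahori}(i).

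The converse is clear, since $X_H$ maps to $X_{\widetilde H}$.
\end{proof}

\end{document}
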